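\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\title{Approximating Lattice Yang--Mills Theory is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lattice Yang--Mills theory assigns elements of a compact Lie group to the edges of a cubical complex, with a weight that favors trivial holonomy around every plaquette. It has no sign problem and no frustration. We prove that it is nevertheless computationally intractable. For every compact, connected, non-abelian gauge group and every sufficiently large fixed inverse coupling, it is NP-hard to approximate the partition function on subcomplexes of $\Z^4$. The same holds at every positive inverse coupling in sufficiently high dimension. We also establish a dichotomy for finite gauge groups with the Potts action on general complexes: approximation is NP-hard if the group is non-abelian, and takes subexponential time if it is abelian.
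\end{abstract}

\maketitle

\section{Introduction}

Lattice gauge theories were introduced by Wegner~\cite{Weg} and Wilson~\cite{Wil}, and much of what is known about them comes from Monte Carlo simulation. In several respects they resemble ferromagnets. The Boltzmann weight is positive, all couplings have the same sign, and the identity configuration minimizes every term of the action at once. Thus two familiar sources of intractability, frustration~\cite{Bar} and the sign problem~\cite{TW}, are absent. Jerrum and Sinclair~\cite{JS} proved that the partition function of the ferromagnetic Ising model can be approximated in polynomial time on every graph and at every temperature. Does such a theorem hold for lattice Yang--Mills theory?

In this paper we show that it does not, unless $\mathrm{NP}=\mathrm{RP}$. This is so already for $SU(2)$ or $SU(3)$ in four dimensions, with the Wilson action, free boundary conditions, and one fixed coupling constant. The input consists only of the shape of the region. The obstruction is entropic. For a non-abelian group, the flat connections on a complex form families of different dimensions, and at weak coupling the largest family dominates even if it is far from the trivial connection. A microscopic defect can therefore make a macroscopic plaquette prefer a non-trivial holonomy. We use such plaquettes to encode graph coloring.

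The earlier hardness results known to us concern other regimes. De las Cuevas, D\"ur, Briegel, and Martin-Delgado~\cite{DDBM} proved that computing the partition function of four-dimensional $\Z_2$ gauge theory is \#P-hard when the couplings can be chosen separately for each plaquette; see also~\cite{XDDBM} for $U(1)$. For a finite group at zero temperature, the partition function counts homomorphisms from the fundamental group. Kuperberg and Samperton~\cite{KS} showed that detecting a non-trivial homomorphism to a non-abelian simple group is NP-hard even for $3$-manifolds. Samperton and Wei\ss~\cite{SW} showed that exact counting is \#P-hard for every finite non-abelian target. On the positive side, lattice Yang--Mills theory at strong coupling has a convergent cluster expansion~\cite{OS} and satisfies a logarithmic Sobolev inequality~\cite{SZZ}. To our knowledge, no hardness of approximation was known for a continuous gauge group with a uniform coupling.

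Finite abelian groups provide a contrast. With the Potts action they have a cellular representation that satisfies the FKG lattice condition~\cite{HS,DS,EFS}, so a recent subexponential algorithm of Liu and Yin~\cite{LY} applies to them. We show that every finite non-abelian group gives an NP-hard problem instead.

\subsection{Definitions and Notation}

We regard $\Z^d$ as a cubical complex and call its $2$-cells \emph{plaquettes}. All complexes below are finite and of dimension at most two. A complex $X$ is given to an algorithm as a list of cells, and $|X|$ is the number of cells.

Except in Theorem~\ref{thm:finite} and Section~\ref{sec:finite}, $G$ is a compact, connected, non-abelian Lie group of dimension $D$, with Lie algebra $\g$. A \emph{configuration} $U$ on $X$ assigns an element of $G$ to each oriented edge, with inverse elements on opposite orientations. The \emph{holonomy} of a loop is the ordered product of these elements, and $U_\sigma$ is the holonomy around the plaquette $\sigma$. We write $dU$ for the product of normalized Haar measures and $[x]$ for the conjugacy class of $x\in G$.

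\begin{definition}[Lattice Yang--Mills Theory]
An \emph{admissible action} is a smooth class function $S\colon G\to[0,\infty)$ that satisfies $S(g^{-1})=S(g)$, vanishes exactly at the identity, and has a positive definite Hessian there. For $\beta>0$, set
\[
Z_{S,\beta}(X)=\int\prod_{\sigma}e^{-\beta S(U_\sigma)}\,dU .
\]
The \emph{Gibbs measure} is the probability measure proportional to the integrand. Fix a faithful unitary representation $\pi$ of $G$. The \emph{Wilson action} is the admissible action $S_\pi(g)=\Real\tr(I-\pi(g))$, and we write $Z_\beta=Z_{S_\pi,\beta}$.
\end{definition}

To approximate $Z$ \emph{within a factor} $R$ is to output a number in $[Z/R,RZ]$. NP-hardness refers to deterministic polynomial-time Turing reductions.

\subsection{Main Results}

Our main result concerns weak coupling in the physical dimension.

\begin{theorem}\label{thm:main}
There is a $\beta_0=\beta_0(G,\pi)$ with the following property. For every fixed $\beta\ge\beta_0$ and $\varepsilon>0$, it is NP-hard to approximate $Z_\beta(X)$ within a factor $\exp(|X|^{1-\varepsilon})$ for subcomplexes $X$ of $\Z^4$.
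\end{theorem}

The theorem applies in particular to $SU(N)$ and $U(N)$ for $N\geq 2$, and to $SO(N)$ for $N\ge3$. In a fixed dimension one should not expect hardness for small $\beta$, in view of~\cite{OS,SZZ}. The restriction on $\beta$ can, however, be traded for extra dimensions.

\begin{theorem}\label{thm:allbeta}
For every $\beta>0$ there is a $d=d(G,\pi,\beta)$ such that, for every $\varepsilon>0$, it is NP-hard to approximate $Z_\beta(X)$ within a factor $\exp(|X|^{1-\varepsilon})$ for subcomplexes $X$ of $\Z^d$.
\end{theorem}

These results also limit simulation. An \emph{efficient sampler} is a randomized algorithm that takes $X$ and $\eta>0$, runs in time polynomial in the input length and $1/\eta$, and outputs matrices $(M_e)$ with entries in $\mathbb{Q}[i]$. We require a coupling with a Gibbs sample $U$ for which $\E\max_e\|M_e-\pi(U_e)\|\le\eta$.

\begin{corollary}\label{cor:sampling}
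In the setting of Theorem~\ref{thm:main} or Theorem~\ref{thm:allbeta}, with $\beta$ rational, there is no efficient sampler unless $\mathrm{NP}=\mathrm{RP}$.
\end{corollary}

These are worst-case statements about subcomplexes. They do not address full boxes or tori, and our construction does not cover $\Z^3$.

For the last result, a \emph{general complex} is a finite graph, possibly with loops, together with a list of faces attached along closed walks of length at most four. Faces may be repeated. For a finite group $G$ and $y=e^\beta>1$, the \emph{Potts action} gives the partition function
\[
Z^{\mathrm{Potts}}_y(X)=\sum_U y^{\#\{\sigma\,:\,U_\sigma=1\}}.
\]

\begin{theorem}\label{thm:finite}
Let $G$ be a finite group and let $y>1$ be rational. The following hold for general complexes $X$.
\begin{enumerate}
\item If $G$ is abelian, a randomized algorithm approximates $Z^{\mathrm{Potts}}_y(X)$ within a factor $1+\varepsilon$, with probability at least $3/4$, in time $\exp\bigl(O(|X|^{1/3}\log^{4/3}|X|)\bigr)\,\mathrm{poly}(1/\varepsilon)$.
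\item If $G$ is non-abelian, there is a $c>0$ such that it is NP-hard to approximate $Z^{\mathrm{Potts}}_y(X)$ within a factor $e^{c|X|}$.
\end{enumerate}
\end{theorem}

The first part is a short consequence of~\cite{LY} and is included for comparison.

The paper is organized as follows. Section~\ref{sec:tools} collects the topological and analytic tools. In Section~\ref{sec:frustration} we construct plaquettes that prefer a non-trivial holonomy, and in Section~\ref{sec:coloring} we build a coloring constraint from them. Section~\ref{sec:order} shows that a color can be carried over long distances at a fixed coupling. Theorems~\ref{thm:main} and~\ref{thm:allbeta} and Corollary~\ref{cor:sampling} are proven in Section~\ref{sec:hardness}, and Theorem~\ref{thm:finite} in Section~\ref{sec:finite}.

\section{Topological and Analytic Tools}\label{sec:tools}

Fix an admissible action $S$. Its Hessian at the identity is an invariant inner product on $\g$, and we give $G$ the corresponding bi-invariant metric. Through Section~\ref{sec:hardness}, $c$ and $C$ denote positive constants that depend only on $G$ and $S$ and may change from line to line.

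\subsection{Flat Configurations and Gluing}

A configuration is \emph{flat} if $U_\sigma=1$ for every plaquette. On a connected complex, holonomy identifies flat configurations modulo gauge transformations with homomorphisms from the fundamental group to $G$ modulo conjugation. In particular, a configuration on the boundary of an annulus has a flat extension exactly when the two boundary holonomies are conjugate. Here and below, the two boundary loops are oriented so as to be homotopic.

We will use Migdal's gluing rule~\cite{Mig}. Suppose that each of the $A$ plaquettes of a disc or an annulus carries the weight $f(U_\sigma)$, where $f$ is a class function invariant under inversion. Integrating an edge shared by two faces merges them and convolves their weights. Integrating all interior edges therefore gives, respectively,
\begin{equation}\label{eq:gluing}
f^{*A}(g)\qquad\text{or}\qquad \int_G f^{*A}(g\,u\,h^{-1}u^{-1})\,du ,
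\end{equation}
where $g$ and $h$ are the boundary holonomies. The result depends on the surface only through its area.

\subsection{The Heat Kernel}

For an irreducible representation $R$, let $d_R$ be its dimension and $\chi_R$ its character, with $\Delta\chi_R=-\lambda_R\chi_R$. The heat kernel is $P_t=\sum_R d_Re^{-t\lambda_R/2}\chi_R$. A bi-invariant metric has non-negative Ricci curvature, so the Li--Yau bounds~\cite{LiYau} give, for $0<t\le1$,
\begin{equation}\label{eq:gaussian}
c\,t^{-D/2}e^{-C\dist(g,1)^2/t}\le P_t(g)\le C\,t^{-D/2}e^{-c\dist(g,1)^2/t}.
\end{equation}

Let $w_\beta=e^{-\beta S}/z_\beta$, where $z_\beta=\int_Ge^{-\beta S}$. The next lemma is familiar from two-dimensional Yang--Mills theory (see, e.g.,~\cite{Dri}). We include a proof that covers all admissible actions.

\begin{lemma}\label{lem:clt}
If $A_\beta$ are integers with $A_\beta/\beta\to t>0$ as $\beta\to\infty$, then $w_\beta^{*A_\beta}\to P_t$ uniformly on $G$.
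\end{lemma}

\begin{proof}
We have $w_\beta^{*A}=\sum_Rd_Ra_R^A\chi_R$, where $a_R=d_R^{-1}\int w_\beta\Real\chi_R$. Laplace's method gives $a_R=1-\lambda_R/(2\beta)+o(1/\beta)$ for each $R$, so the series converges term by term. To dominate it, we claim that
\begin{equation}\label{eq:dom}
|a_R|\le(1+c\lambda_R/\beta)^{-1}\qquad\text{for all $R$ and all $\beta\ge1$.}
\end{equation}

First, $\Delta w_\beta=(\beta^2|\nabla S|^2-\beta\Delta S)w_\beta$ has $L^1$ norm at most $C\beta$. Integrating by parts gives $|a_R|\le C\beta/\lambda_R$. This proves~\eqref{eq:dom} when $\lambda_R\ge C_0\beta$, for a large constant $C_0$.

Now let $\lambda_R\le C_0\beta$, and consider the ball $|\xi|\le(C_0\beta)^{-1/2}$ in $\g$. In exponential coordinates, the measure $w_\beta(g)\,dg$ has density at least $c\beta^{D/2}$ on this ball. The eigenvalues $i\vartheta_j$ of $dR(\xi)$ satisfy $|\vartheta_j|\le\lambda_R^{1/2}|\xi|\le1$. Thus
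\[
0\le d_R^{-1}\Real\chi_R(\exp\xi)\le1-\frac1{4d_R}\sum_j\vartheta_j^2 .
\]
The average of $d_R^{-1}\sum_j\vartheta_j^2$ over the sphere $|\xi|=\rho$ is $\lambda_R\rho^2/D$. It follows that $1-a_R\ge c\lambda_R/\beta$ and $1+a_R\ge c$, which completes the proof of~\eqref{eq:dom}.

For large $\beta$, the bound~\eqref{eq:dom} implies $|a_R|^{A_\beta}\le(1+ct\lambda_R)^{-D}$. By Weyl's law, $\sum_Rd_R^2(1+\lambda_R)^{-D}<\infty$. Since $|\chi_R|\le d_R$, dominated convergence applies.
\end{proof}

\subsection{Realizing Groups in $\Z^4$}

Every finitely presented group is the fundamental group of a polyhedron in $\mathbb{R}^4$ (see~\cite{DR}). We need an easier statement, which allows an extra free factor, but in cubical form and with control of some distinguished loops. A \emph{port} is the counterclockwise boundary of a plaquette $Q\times\{(0,0)\}$, where $Q$ is a unit square of the $(x_1,x_2)$-plane with lower left corner in $(10\Z)^2$.

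\begin{lemma}\label{lem:block}
Let $\Gamma$ be a finitely presented group and let $\gamma_1,\dots,\gamma_k\in\Gamma$, with $k\geq1$. There is a connected subcomplex $Y$ of $\Z^4$ such that:
\begin{enumerate}
\item $Y$ lies in $\{x_4\le0\}$ and meets $\{x_4=0\}$ in exactly $k$ disjoint ports;
\item $\pi_1(Y)\cong\Gamma*F$ for a free group $F$, and the $i$-th port represents a conjugate of $\gamma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_n$ generate $\Gamma$. Remove $n+k$ vertical lines with rational coordinates from the open unit cube in $\mathbb{R}^3$. The fundamental group of the complement is free on counterclockwise meridians, which we name $a_1,\dots,a_n,b_1,\dots,b_k$. Represent the conjugacy classes of the relators of $\Gamma$ and of the words $\gamma_ib_i$ by closed polygons. Because we are in three dimensions, these can be taken simple and disjoint, with rational vertices and sides parallel to the axes. Dilate so that all coordinates become multiples of $10$, and let $\mathcal C$ be the union of the polygons. Each vertical line is now the lower left corner of a column of horizontal plaquettes.

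Let $R_0$ be the $2$-skeleton of the dilated closed cube, with the horizontal plaquettes in the columns of the $a_j$ deleted. Define $R_1$ in the same way using the columns of the $b_i$, whose cross-sections we call $Q_i$. Then $\pi_1(R_0)$ is free on the $a_j$ and the $b_i$ are trivial in it, and the reverse holds for $R_1$. Set
\[
Y=\bigl(R_0\times\{-2\}\bigr)\cup\bigl(\mathcal C\times[-2,-1]\bigr)\cup\bigl(R_1\times\{-1\}\bigr)\cup\bigcup_i\bigl(\partial Q_i\times\{0\}\times[-1,0]\bigr).
\]
By van Kampen's theorem, each cylinder in $\mathcal C\times[-2,-1]$ contributes a generator $u$ and a relation, and one of these generators is set equal to $1$. For a relator, the relation says that it is trivial. For $\gamma_ib_i$, it reads $b_i=u\gamma_iu^{-1}$. Eliminating the $b_i$ leaves $\Gamma*F$.
\end{proof}

We call $Y$ a \emph{block} for $(\Gamma;\gamma_1,\dots,\gamma_k)$. The tuples of conjugacy classes that occur at its ports in flat configurations are exactly the tuples $([\rho(\gamma_1)],\dots,[\rho(\gamma_k)])$ with $\rho\in\mathrm{Hom}(\Gamma,G)$.

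\section{Entropic Frustration}\label{sec:frustration}

\subsection{The Defect}

Let $T$ be a maximal torus of $G$, with Weyl group $W$. An element of $G$ is \emph{regular} if its centralizer has the least possible dimension, namely $\dim T$. For $x\in T$, this means that $\alpha(x)\ne1$ for every root $\alpha$.

Fix a prime $r>D$. Since $D\ge3$, we have $r\ge5$. By Dirichlet's theorem, we may fix a prime $p\equiv1\pmod r$ so large that $p>|W|$ and no root is trivial on the $p$-torsion subgroup of $T$. Define
\[
\Omega=\{[x]\,:\,x\text{ is regular and }x^p=1\}.
\]
This set is finite. It is non-empty, because the $p$-torsion subgroup of $T$ is a vector space over $\F_p$ and is not covered by fewer than $p$ hyperplanes. If $a=[x]\in\Omega$ and $j\in\F_p^\times$, then $a^j\coloneqq[x^j]$ also belongs to $\Omega$. We write $\bigcup\Omega\subset G$ for the union of these classes.

The \emph{defect} $Y_0$ is a block for the cyclic group of order $p$, with one port representing a generator. Let $\nu_\beta$ be the law of the holonomy of this port under the Gibbs measure on $Y_0$.

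\begin{lemma}\label{lem:defect}
As $\beta\to\infty$, the measures $\nu_\beta$ converge weakly to a conjugation-invariant measure $\nu$. It is supported on $\bigcup\Omega$ and gives positive mass to every class in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $Y_0$ has $v$ vertices and that $\pi_1(Y_0)=\Z_p*F$ with $F$ free of rank $k$. A flat configuration is determined by its values on a spanning tree and by the holonomies of the generators. The flat configurations thus form a finite disjoint union of compact submanifolds
\[
\mathcal F_{[x]}\cong G^{v-1+k}\times[x],\qquad x^p=1 .
\]
On $\mathcal F_{[x]}$, the port holonomy lies in $[x]$.

We check that the Hessian of $\sum_\sigma S(U_\sigma)$ is non-degenerate in the directions normal to $\mathcal F_{[x]}$, using the cohomological description of infinitesimal deformations due to Weil~\cite{Weil}. At a flat $U$, the kernel of the Hessian consists of the tangent vectors along which every $U_\sigma$ is constant to first order. This is the space $Z^1(Y_0;\g)$ of cocycles with coefficients twisted by $\Ad U$. Cohomology in degrees $0$ and $1$ depends only on the fundamental group, so
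\[
\dim Z^1(Y_0;\g)=vD-\dim H^0+\dim H^1=(v-1)D+\dim Z^1(\Z_p*F;\g).
\]
Moreover $Z^1(\Z_p*F;\g)\cong Z^1(\Z_p;\g)\oplus\g^k$. As $\Z_p$ is finite, $H^1(\Z_p;\g)=0$, and hence
\[
\dim Z^1(\Z_p;\g)=D-\dim\ker(\Ad x-1)=\dim[x].
\]
The kernel of the Hessian therefore has the same dimension as $\mathcal F_{[x]}$, and so equals its tangent space.

By Laplace's method, a small neighborhood of $\mathcal F_{[x]}$ contributes $(c_{[x]}+o(1))\beta^{-\operatorname{codim}\mathcal F_{[x]}/2}$ to the partition function, where $c_{[x]}>0$ does not depend on the neighborhood. The remaining configurations contribute an exponentially small amount. The components of least codimension are those with $x$ regular. Finally, $\nu_\beta$ is conjugation invariant by gauge invariance, and each class carries only one invariant probability measure.
\end{proof}

For example, if $G=SU(2)$ then the solutions of $x^p=1$ are the identity and $(p-1)/2$ two-spheres. Each sphere outweighs the identity by a factor of order $\beta$.

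\subsection{Marked Complexes}

\begin{definition}[Marked Complex]
A \emph{marked complex} is a square complex with a distinguished set of oriented plaquettes. For a marked subcomplex of $\Z^4$, we require the marked plaquettes to be parallel to the $(x_1,x_2)$-plane and oriented counterclockwise. The \emph{excitation} of a plaquette is
\[
e_\sigma(U)=\begin{cases}\dist(U_\sigma,\bigcup\Omega)&\text{if $\sigma$ is marked,}\\ \dist(U_\sigma,1)&\text{otherwise.}\end{cases}
\]
A \emph{ground state} is a configuration in which all excitations vanish.
\end{definition}

Let $0<t\le1/2$ and $\ell=\lceil\sqrt{t\beta}\,\rceil$. From a marked subcomplex $K$ of $\Z^4$ we build an ordinary subcomplex $X(K)$ as follows. Dilate $K$ by $\ell$, so that each plaquette becomes an $\ell\times\ell$ sheet. From each marked sheet remove one central plaquette, and attach a translate of $Y_0$ whose port is the boundary of the hole. By Lemma~\ref{lem:block}(1), the defect meets its own sheet only in the port. When $\ell$ is large, it meets no other sheet and no other defect.

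By~\eqref{eq:gluing}, integrating over the defects and the interiors of the sheets gives
\begin{equation}\label{eq:coarse}
Z_{S,\beta}(X(K))=\kappa_0^{n_0}\kappa_1^{n_1}\,\cZ(K),\qquad \cZ(K)\coloneqq\int\prod_{\sigma\in K}q_\sigma(U_\sigma)\,dU .
\end{equation}
Here $n_0$ and $n_1$ count the unmarked and marked plaquettes of $K$, the constants are $\kappa_0=z_\beta^{\ell^2}$ and $\kappa_1=z_\beta^{\ell^2-1}Z_{S,\beta}(Y_0)$, and
\[
q_\sigma=\begin{cases}w_\beta^{*(\ell^2-1)}*\nu_\beta&\text{if $\sigma$ is marked,}\\ w_\beta^{*\ell^2}&\text{otherwise.}\end{cases}
\]
We use the same formula to define $\cZ(K)$, and the associated probability measure, for abstract marked complexes.

\begin{prop}\label{prop:weights}
For each $0<t\le1/2$ there is a $\beta_1(t)$ such that, for all $\beta\ge\beta_1(t)$, the complex $X(K)$ is well defined and
\begin{equation}\label{eq:weights}
c\,e^{-Ce_\sigma^2/t}\le q_\sigma(U_\sigma)\le C\,t^{-D/2}e^{-ce_\sigma^2/t}.
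\end{equation}
The constants do not depend on $t$ or $\beta$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:clt} and~\ref{lem:defect} and the uniform continuity of $P_t$, the two weights converge uniformly to $P_t*\nu$ and $P_t$. Both limits are continuous and positive, so the weights are within a factor of two of their limits for large $\beta$. It suffices to bound the limits.

Everything except the lower bound on $P_t*\nu$ is immediate from~\eqref{eq:gaussian}. For that bound, let $x\in\bigcup\Omega$ be a point nearest to $U_\sigma$. If $\dist(u,1)\le\sqrt t/2$ then $\dist(uxu^{-1},x)\le\sqrt t$. Hence $\nu$ gives mass at least $ct^{D/2}$ to the ball of radius $\sqrt t$ around $x$, and
\[
(P_t*\nu)(U_\sigma)\ge ct^{D/2}\cdot ct^{-D/2}e^{-C(e_\sigma+\sqrt t)^2/t}\ge c\,e^{-Ce_\sigma^2/t}.\qedhere
\]
\end{proof}

From now on we assume that $\beta\ge\beta_1(t)$. The parameter $t$ acts as a temperature, and will eventually be fixed at a small value. Since $t\le1/2$, constant factors can be absorbed into powers of $t$.

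\section{A Coloring Constraint}\label{sec:coloring}

\subsection{Colors of Conjugacy Classes}

Fix $s\in\F_p^\times$ of order $r$. When elements of $\F_p$ appear as exponents in a word, we use representatives in $\{0,\dots,p-1\}$.

\begin{lemma}\label{lem:color}
There is a map $\varphi\colon\Omega\to\Z_r$ with the following property. Suppose that $x,y\in G$ commute, that $[x]\in\Omega$, and that
\begin{equation}\label{eq:step}
[yx^{-j}]\in\Omega\qquad\text{for all }j\in\F_p\smallsetminus\{s,s^{-1}\}.
\end{equation}
Then $[y]\in\Omega$ and $\varphi([y])=\varphi([x])\pm1$.
\end{lemma}

\begin{proof}
Since $G$ is connected and non-abelian, $\g$ has a simple ideal $\g_1$. Its roots form an irreducible root system $\Phi_1$. For $a=[x]\in\Omega$, let $\Lambda(a)$ be the multiset of eigenvalues other than $1$ of $\Ad x$ on the complexification of $\g_1$. If $x\in T$, then $\Lambda(a)=\{\alpha(x):\alpha\in\Phi_1\}$.

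Raising to the power $s$ defines a free action of $\Z_r$ on the primitive $p$-th roots of unity. An invariant multiset has size divisible by $r$, while $0<|\Phi_1|<r$. As $r$ is prime, the action on multisets of size $|\Phi_1|$ is therefore free. Choose an equivariant map from these multisets to $\Z_r$, and let $\varphi$ be its composition with $\Lambda$.

Let $x$ and $y$ be as in the statement, with $x\in T$. Taking $j=0$ shows that $[y]\in\Omega$. The element $y$ preserves the fixed space of $\Ad x$, which is the Lie algebra of $T$, so $y$ normalizes $T$. Its image in $W$ has order dividing the prime $p>|W|$. Hence $y\in T$.

For each $\alpha\in\Phi_1$, there is a unique $j_\alpha\in\F_p$ with $\alpha(y)=\alpha(x)^{j_\alpha}$. The element $yx^{-j_\alpha}$ is not regular, so $j_\alpha\in\{s,s^{-1}\}$. Suppose that $\alpha$ and $\alpha'$ are adjacent simple roots with $j_\alpha\ne j_{\alpha'}$. Their product $\alpha\alpha'$, as characters of $T$, is a root. Its exponent equals one of the two, say $j_\alpha$. This gives $\alpha'(x)^{j_{\alpha'}-j_\alpha}=1$, a contradiction.

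The Dynkin diagram of $\Phi_1$ is connected, so all its simple roots, and hence all its roots, have the same exponent. Thus $\Lambda([y])$ is obtained from $\Lambda([x])$ by raising to the power $s$ or $s^{-1}$.
\end{proof}

We call $\varphi(a)$ the \emph{color} of $a$. Note that $y=x^{s}$ and $y=x^{s^{-1}}$ do satisfy~\eqref{eq:step} whenever $[x]\in\Omega$.

\subsection{Vertex Blocks and Edge Blocks}

To \emph{cap} a block is to fill each of its ports with a marked plaquette. The ground states of a capped block are the flat configurations on the block whose port holonomies all lie in $\bigcup\Omega$. We fix two capped blocks.

The \emph{vertex block} is a capped block for the infinite cyclic group $\langle x\rangle$. It has six ports representing $x$, named $h_0$, $h_1$, $v_0$, $v_1$, \emph{probe}, and \emph{in}. A seventh port, named \emph{out}, represents $x^s$.

The \emph{edge block} is a capped block for
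\[
\langle x_0,\dots,x_{r-2}\mid x_{i-1}x_i=x_ix_{i-1}\text{ for }1\le i\le r-2\rangle .
\]
It has two \emph{end ports} representing $x_0$ and $x_{r-2}$. It also has a port representing $x_ix_{i-1}^{-j}$ for each $1\le i\le r-2$ and each $j\in\F_p\smallsetminus\{s,s^{-1}\}$.

\begin{lemma}\label{lem:edge}
In a ground state of the edge block, the classes at the two end ports have different colors. Conversely, for each $a\in\Omega$ and each non-zero $k\in\Z_r$, there is a ground state in which these classes are $a$ and $a^{s^k}$.
\end{lemma}

\begin{proof}
Since $r$ is odd, the sums of $r-2$ signs are $\pm1,\pm3,\dots,\pm(r-2)$. Modulo $r$, these are exactly the non-zero residues. The first claim now follows from Lemma~\ref{lem:color}. For the second, write $k$ as a sum of signs $\epsilon_1,\dots,\epsilon_{r-2}$, take $x_0\in a$, and set $x_i=x_{i-1}^{s^{\epsilon_i}}$.
\end{proof}

\subsection{Networks}

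A \emph{network} is a finite collection of vertex and edge blocks, together with a set of disjoint pairs of their ports, called \emph{links}. A \emph{layout} of a network maps its blocks to $\Z^2$ so that each point receives at most $8r+8$ blocks and linked blocks are at distance at most $2$.

\begin{lemma}\label{lem:routing}
There is a constant $\ell_0$ with the following property. Given a network with a layout, one can construct in polynomial time a marked subcomplex of $\Z^4$ consisting of disjoint translates of the blocks and one annulus for each link. Each annulus has exactly $8\ell_0$ plaquettes, all unmarked. It is bounded by the two linked ports, which are homotopic in it as oriented loops, and it is otherwise disjoint from the rest of the complex.
\end{lemma}

\begin{proof}
Dilate the layout by a constant factor and translate the blocks by vectors in $(10\Z)^2\times\{(0,0)\}$, so that they are disjoint and linked ports are within a constant distance $M$. Each link has boundedly many other links within distance $2M+30$. We may therefore greedily assign each link a level $k\ge1$, bounded by a constant, so that any two links this close have different levels.

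Consider a link of level $k$ between ports with squares $Q$ and $Q'$. Its annulus contains the cylinders $\partial Q\times\{0\}\times[0,k]$ and $\partial Q'\times\{0\}\times[0,k]$. To join them, form a chain of unit cubes in the hyperplane $\{x_4=k\}$, regarding $x_3$ as height. The chain starts at $Q\times[0,1]$ and rises to a height $h\ge5$. It follows a horizontal L-shaped route to the column of $Q'+(4,4)$ and descends to height $-5$. It then follows a horizontal L-shaped route to the column of $Q'$ and rises to end at $Q'\times[-1,0]$.

The boundary of the chain, with its two end plaquettes removed, is an annulus with four plaquettes per cube. The chain travels upward at both ends, so the orientations of the ports agree. It meets $\{x_3=0\}$ only in $Q$, $Q'$, and $Q'+(4,4)$, so it avoids the cylinders of all other links. Chains of the same level are far apart, and chains of different levels lie in different hyperplanes.

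The first and last cubes differ by a vector with odd coordinate sum, so the number of cubes is even. Increasing $h$ by one adds two cubes. For a large enough constant $\ell_0$, we can thus choose $h$ for each link so that $2k$ plus the number of cubes equals $2\ell_0$.
\end{proof}

By~\eqref{eq:gluing}, replacing each of these annuli with an abstract straight tube $\partial[0,1]^2\times[0,2\ell_0]$ does not change $\cZ$. We identify a network with the resulting abstract marked complex.

\section{Long-Range Order}\label{sec:order}

At a fixed temperature, a chain of vertex blocks forgets its color. We store each color in the ordered phase of a two-dimensional array instead. The use of phases as variables in a reduction follows Sly~\cite{Sly} and, for lattice-shaped gadgets, Goldberg, Jerrum, and McQuillan~\cite{GJM}.

\subsection{Cells, Connectors, and Tori}

Let $n,m$ be positive integers with $n\le2m$. Set $L=40m$ and $\T=\Z_{2nL}\times\Z_L$. The \emph{torus network} has $r$ vertex blocks $B_{z,j}$, $j\in\Z_r$, at each site $z=(i,k)\in\T$. For all $z$ and $j$, we link
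\begin{itemize}
\item the out port of $B_{z,j}$ to the in port of $B_{z,j+1}$;
\item the ports named $h_{i\bmod 2}$ of $B_{(i,k),j}$ and $B_{(i+1,k),j}$;
\item the ports named $v_{k\bmod 2}$ of $B_{(i,k),j}$ and $B_{(i,k+1),j}$.
\end{itemize}
Cut each tube between different sites along its middle loop. This divides the network into \emph{cells}, one for each site. All cells are copies of one fixed marked complex, and neighboring cells share $r$ middle loops. The \emph{probe} of $z$ is the probe port of $B_{z,0}$.

In a ground state of a cell, there is an $a\in\Omega$ such that the probe port and the four middle loops belonging to $B_{z,j}$ have holonomies in $a^{s^j}$, for every $j$. Every $a\in\Omega$ arises from a ground state of the entire torus network. Indeed, we can give each $B_{z,j}$ a ground state with $[x]=a^{s^j}$ and extend flatly over the tubes, since $s^r=1$.

A \emph{connector} is an edge block with a tube attached to each end port. Its \emph{ends} are the two free boundary loops of these tubes.

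Fix $\varepsilon_0>0$ so that distinct classes in $\Omega$ are more than $2\varepsilon_0$ apart. On a fixed marked complex, compactness shows that a configuration with small excitations is close to a ground state. We can therefore fix $0<\delta_0\le\varepsilon_0$, depending only on $G$ and $S$, with two properties.
\begin{enumerate}
\item[(C1)] If all excitations in a cell are less than $\delta_0$, there is a unique $a\in\Omega$ such that, for every $j$, the probe port and the middle loops of $B_{z,j}$ have holonomies within $\varepsilon_0$ of $a^{s^j}$. We call $a$ the \emph{label} of the site.
\item[(C2)] If all excitations in a connector are less than $\delta_0$, the holonomies of its ends are within $\varepsilon_0$ of two classes in $\Omega$ with different colors.
\end{enumerate}
The second property uses Lemma~\ref{lem:edge}.

Given $0<\delta\le\delta_0$, call a site \emph{good} if all excitations in its cell are less than $\delta$, and \emph{bad} otherwise. Neighboring good sites have the same label. The probe of a good site bounds a marked plaquette, so its holonomy is within $\delta$ of the label.

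\subsection{A Peierls Estimate}

Let $\Prob$ be the probability measure on the torus network with weights $q_\sigma$. The next proof is the chessboard argument of Fr\"ohlich, Israel, Lieb, and Simon~\cite{FILS}.

\begin{lemma}\label{lem:chess}
For every $A\subset\T$, the probability that all sites of $A$ are bad is at most $\theta_0^{|A|}$, where $\theta_0=t^{-C}e^{-c\delta^2/t}$.
\end{lemma}

\begin{proof}
Call this probability $\psi(A)$. The reflection $(i,k)\mapsto(2i_0+1-i,k)$ sends each bond of $\T$ to a bond that uses the same port names. It therefore lifts to an automorphism of the marked complex, which maps each cell to the reflected cell by their identification with the fixed cell. This automorphism exchanges two halves of the network, and fixes pointwise the middle loops that the halves share. Given the edge variables on those loops, the halves are independent and are mirror images in law. By the Cauchy--Schwarz inequality,
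\[
\psi(A)^2\le\psi(A^+)\psi(A^-),
\]
where $A^\pm$ is the union of the part of $A$ in one half with its reflection. The same holds for reflections in the second coordinate.

Let $\mu$ be the maximum of $\psi(A)^{1/|A|}$ over non-empty $A$. We may assume $\mu>0$. Since $|A^+|+|A^-|=2|A|$, the equality $\psi(A)=\mu^{|A|}$ passes from $A$ to $A^\pm$. If $A$ contains a rectangle, reflecting in one of its sides doubles it or extends it around the torus. Starting from one site of a maximizer, we eventually reach $\T$. Hence $\mu=\psi(\T)^{1/|\T|}$.

Each cell has a bounded number of edges and plaquettes. By~\eqref{eq:weights}, a configuration in which all sites are bad has weight at most $(t^{-C}e^{-c\delta^2/t})^{|\T|}$. On the other hand, the configurations whose edge variables are all within $\sqrt t$ of a fixed ground state have Haar measure at least $t^{C|\T|}$, and their excitations are at most $4\sqrt t$. Thus the partition function is at least $t^{C|\T|}$. Dividing these bounds gives $\mu\le\theta_0$.
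\end{proof}

The \emph{terminals} of $\T$ are the sites $z_i=(iL/2,L/2)$ for $1\le i\le2n$. Set $\theta=10^6\theta_0$, which is again at most $t^{-C}e^{-c\delta^2/t}$.

\begin{prop}\label{prop:order}
Suppose that $\theta\le1/2$. There are events $\mathcal A,\mathcal D_1,\dots,\mathcal D_{2n}$ and an $\Omega$-valued random variable $\mathbf a$, defined on $\mathcal A$, which satisfy the following.
\begin{enumerate}
\item On $\mathcal A\smallsetminus\mathcal D_i$, the holonomy of the probe of $z_i$ is within $\delta$ of $\mathbf a$.
\item $\Prob(\mathcal A^c)\le\theta^m$, and $\Prob(\bigcap_{i\in I}\mathcal D_i)\le\theta^{|I|}$ for every set of indices $I$.
\item There is an $a_*\in\Omega$ with $\Prob\bigl(\mathcal A,\ \mathbf a=a_*^{s^j}\bigr)\ge1/(2|\Omega|)$ for all $j\in\Z_r$.
\end{enumerate}
\end{prop}

\begin{proof}
We measure distances in the supremum norm. Paths use nearest-neighbor steps, and $*$-paths may also use diagonal steps. Let $\mathcal A$ be the event that there is no self-avoiding $*$-path of $m$ bad sites. Since $|\T|\le6400m^3$, Lemma~\ref{lem:chess} gives
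\[
\Prob(\mathcal A^c)\le6400m^3(8\theta_0)^m\le\theta^m .
\]

On $\mathcal A$, planar duality provides a good path crossing the rectangle $[0,2nL-1]\times[L/2-m,L/2+m]$ from left to right. It also provides, around each terminal, a good circuit whose sites are at distance between $2m$ and $3m$ from that terminal. Every such crossing meets every such circuit. They therefore all have the same label, which we take to be $\mathbf a$.

Let $\mathcal D_i$ be the event that no good path joins $z_i$ to a site at distance $3m$. Such a path meets the circuit around $z_i$, which proves (1).

If $\mathcal D_i$ occurs, then $z_i$ is bad or is surrounded by a bad $*$-circuit within distance $3m$. There are at most $k8^k$ possible obstructions of this kind with $k$ sites. Terminals are at least $20m$ apart, so obstructions for different terminals are disjoint. By Lemma~\ref{lem:chess},
\[
\Prob\Bigl(\bigcap_{i\in I}\mathcal D_i\Bigr)\le\Bigl(\sum_{k\ge1}k(8\theta_0)^k\Bigr)^{|I|}\le(32\theta_0)^{|I|},
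\]
which completes the proof of (2).

Finally, $\Prob(\mathcal A)\ge1/2$, so some $a_*$ has $\Prob(\mathcal A,\mathbf a=a_*)\ge1/(2|\Omega|)$. Shifting the index $j$ of every block is an automorphism of the torus network. It preserves the set of good sites and raises every label to the power $s$ or $s^{-1}$, according to the direction of the shift. This proves (3).
\end{proof}

\section{Hardness of Approximation}\label{sec:hardness}

We reduce from the following gap version of graph coloring.

\begin{theorem}[Petrank~\cite{Pet}; Guruswami and Sinop~\cite{GS}]\label{thm:pcp}
For each $r\ge3$ there is a $\gamma\in(0,1)$ such that it is NP-hard to distinguish between the following two cases for a graph $H$ with $m$ edges.
\begin{itemize}
\item[(Y)] $H$ has a proper $r$-coloring.
\item[(N)] Every $r$-coloring of $H$ has at least $\gamma m$ monochromatic edges.
\end{itemize}
\end{theorem}

We may assume that $H$ has no isolated vertices. We may also assume that it is simple. To see this, replace each edge $uv$ by an edge $u'v$ and an $(r-1)$-clique adjacent to both $u$ and $u'$, using new vertices each time. This preserves both cases, with a smaller $\gamma$.

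\subsection{The Reduction}

Let $H$ have vertex set $\{1,\dots,n\}$, so that $n\le2m$. The network $K_0$ consists of $n$ disjoint torus networks, one for each vertex. The network $K_H$ is obtained by adding an edge block for each edge $uv$. Its end ports are linked to the probes of the terminal $z_{u+v}$ in tori $u$ and $v$. Since $H$ is simple, no probe is used twice.

These networks have a layout. Write $\|i\|$ for the distance to $0$ in a cyclic group, and place the blocks at the site $(i,k)$ of torus $v$ at
\[
\Bigl(\|i\|,\ \|k\|+\bigl|\|i\|-vL\bigr|\Bigr)\in\Z^2 .
\]
This folds each torus onto a V-shaped strip, and neighboring sites land at distance at most $2$. A point $(x,y)$ is used by torus $v$ only if $y-L/2\le|x-vL|\le y$, which holds for at most two values of $v$. Each point therefore receives at most eight sites. The terminals $z_{u+v}$ of tori $u$ and $v$ land on the same point, and we put the edge block for $uv$ there.

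Let $F_{uv}$ be the integral of the weights of the connector for $uv$ over all its edges except those on its two ends. By gauge invariance, it depends only on the conjugacy classes of the holonomies $g$ and $h$ of the ends. We have
\begin{equation}\label{eq:ratio}
\frac{\cZ(K_H)}{\cZ(K_0)}=\E\prod_{uv\in E(H)}F_{uv},
\end{equation}
where the expectation is over $n$ independent torus networks.

\begin{lemma}\label{lem:connector}
We always have $e^{-C/t}\le F_{uv}\le t^{-C}$. Suppose in addition that $g$ and $h$ are within $\delta\le\delta_0$ of $a\in\Omega$ and $a'\in\Omega$, respectively.
\begin{enumerate}
\item If $\varphi(a)=\varphi(a')$, then $F_{uv}\le t^{-C}e^{-c/t}$.
\item If $a'=a^{s^k}$ for a non-zero $k\in\Z_r$, then $F_{uv}\ge t^Ce^{-C\delta^2/t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The general bounds follow from~\eqref{eq:weights}, since a connector has bounded size and $G$ has bounded diameter. In case (1), property (C2) shows that every configuration in the integral has an excitation of at least $\delta_0$, and we apply~\eqref{eq:weights} again.

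In case (2), change one edge variable on each end by at most $\delta$, so that the holonomies lie in $a$ and $a'$. By Lemma~\ref{lem:edge}, the modified values extend to a ground state of the connector. Now restore the original values on the ends, and integrate only over configurations whose remaining edge variables are within $\sqrt t$ of this ground state. These have Haar measure at least $t^C$ and excitations at most $\delta+4\sqrt t$. The lower bound in~\eqref{eq:weights} gives the claim.
\end{proof}

\begin{prop}\label{prop:twosides}
For all $t$ below a threshold depending only on $G$ and $S$, and all $\beta\ge\beta_1(t)$,
\[
\log\frac{\cZ(K_H)}{\cZ(K_0)}\ge-\frac{Cm}{\sqrt t}\ \text{ in case \textup{(Y)}},\qquad
\log\frac{\cZ(K_H)}{\cZ(K_0)}\le-\frac{cm}{t}\ \text{ in case \textup{(N)}}.
\]
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:order} to each torus, writing $\mathcal A_v$ and $\mathbf a_v$ for the objects belonging to torus $v$. Call a terminal \emph{detached} if its event $\mathcal D_i$ occurs.

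\emph{Case} (Y). Take $\delta=t^{1/4}$, so that $\theta\le t^{-C}e^{-c/\sqrt t}$. For small $t$ we have $\delta\le\delta_0$ and $\theta\le t$. Let $\chi$ be a proper coloring with values in $\Z_r$, and set
\[
\mathcal E=\bigcap_v\bigl\{\mathcal A_v,\ \mathbf a_v=a_*^{s^{\chi(v)}}\bigr\}.
\]
The tori are independent, so $\Prob(\mathcal E)\ge(2|\Omega|)^{-n}$. For the same reason, a given terminal is detached with conditional probability at most $2|\Omega|\theta$ given $\mathcal E$. If $\mathcal E$ occurs and neither terminal of the edge $uv$ is detached, then Lemma~\ref{lem:connector}(2) applies. Otherwise we use $F_{uv}\ge e^{-C/t}$. Thus
\[
\E[\log F_{uv}\mid\mathcal E]\ge-C\log\frac1t-\frac C{\sqrt t}-\frac{C\theta}t\ge-\frac C{\sqrt t}.
\]
By~\eqref{eq:ratio} and Jensen's inequality,
\[
\log\frac{\cZ(K_H)}{\cZ(K_0)}\ge\log\Prob(\mathcal E)+\sum_{uv}\E[\log F_{uv}\mid\mathcal E]\ge-\frac{Cm}{\sqrt t}.
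\]

\emph{Case} (N). Take $\delta=\delta_0$, so that $\theta\le t^{-C}e^{-c/t}\le 1/2$ for small $t$. Let $\mathcal B$ be the event that some $\mathcal A_v$ fails, or that at least $\gamma m/2$ of the $2m$ terminals in use are detached. By Proposition~\ref{prop:order}(2) and independence,
\[
\Prob(\mathcal B)\le n\theta^m+4^m\theta^{\gamma m/2}.
\]
Outside $\mathcal B$, the coloring $v\mapsto\varphi(\mathbf a_v)$ is defined and has at least $\gamma m$ monochromatic edges. At least $\gamma m/2$ of them have no detached terminal, and Lemma~\ref{lem:connector}(1) applies to these. Bounding every other factor by $t^{-C}$ gives
\[
\E\prod_{uv}F_{uv}\le t^{-Cm}\bigl(\Prob(\mathcal B)+e^{-c\gamma m/(2t)}\bigr)\le t^{-Cm}e^{-cm/t}.
\]
For small $t$, this is at most $e^{-cm/t}$ with a smaller constant $c$.
\end{proof}

We can now return to ordinary subcomplexes of $\Z^4$.

\begin{prop}\label{prop:gap}
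For every admissible action $S$ there is a $\beta_0(S)$ such that the following holds for each $\beta\ge\beta_0(S)$. There are constants $A\in\mathbb R$ and $N_0\in\mathbb N$, and a polynomial-time algorithm that turns $H$ into subcomplexes $X_0$ and $X_H$ of $\Z^4$. The complex $X_H$ has exactly $N_0m$ more plaquettes than $X_0$, and
\[
\log\frac{Z_{S,\beta}(X_H)}{Z_{S,\beta}(X_0)}\ge Am\ \text{ in case \textup{(Y)}},\qquad
\log\frac{Z_{S,\beta}(X_H)}{Z_{S,\beta}(X_0)}\le(A-3)m\ \text{ in case \textup{(N)}}.
\]
\end{prop}

\begin{proof}
Fix $t$ so small that Proposition~\ref{prop:twosides} applies and its two bounds differ by at least $3m$. Set $\beta_0(S)=\beta_1(t)$. Realize $K_0$ and $K_H$ in $\Z^4$ by Lemma~\ref{lem:routing}, and let $X_0=X(K_0)$ and $X_H=X(K_H)$. The networks have $O(m^4)$ blocks, and the dilation factor $\ell$ is constant for fixed $\beta$, so this takes polynomial time.

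Each of the $m$ connectors has the same numbers of marked and unmarked plaquettes. This gives the claim about $N_0$. It also shows, by~\eqref{eq:coarse}, that the ratio of the partition functions equals $\kappa^m\cZ(K_H)/\cZ(K_0)$ for some $\kappa>0$ independent of $H$.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $\beta\ge\beta_0(S_\pi)$, and suppose that we have an oracle with the stated accuracy. A union of $k$ disjoint translates of $X$ has partition function $Z_\beta(X)^k$. Applying the oracle to it determines $\log Z_\beta(X)$ up to an additive error $k^{-\varepsilon}|X|^{1-\varepsilon}$. This is less than $1/4$ for a polynomially large $k$.

Do this for the complexes $X_0$ and $X_H$ of Proposition~\ref{prop:gap}. Fix a rational number $A'\in(A-2,A-1)$, which does not depend on $H$. Comparing the estimate of $\log Z_\beta(X_H)-\log Z_\beta(X_0)$ with $A'm$ distinguishes (Y) from (N). Theorem~\ref{thm:pcp} completes the proof.
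\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:allbeta}}]
Let $w_\beta=\sum_Rd_Ra_R\chi_R$ be the normalized Wilson weight. Expanding $\exp(\beta\Real\tr\pi)$ as a power series shows that $a_R\ge0$ for all $R$, and that $a_R>0$ for each constituent of $\pi$. The function $f=w_\beta^{*5}$ is smooth and positive, and
\[
f(1)-f(g)=\sum_Rd_Ra_R^5\bigl(d_R-\Real\chi_R(g)\bigr)\ge c_\beta S_\pi(g)
\]
for some $c_\beta>0$. Hence $S'=\log f(1)-\log f$ is an admissible action. Fix an integer $B\ge\beta_0(S')$.

Divide the plaquettes of $\Z^4$ into $96$ types, according to their coordinate plane and the residue modulo $2$ of their lowest corner. Distinct plaquettes of the same type are disjoint. Let $d=4+96B$, and assign $B$ of the new coordinate directions to each type.

Given a subcomplex $X$ of $\Z^4$, form a subcomplex $X'$ of $\Z^d$ as follows. Start from the $1$-skeleton of $X$. For each plaquette $\sigma$ of $X$ and each direction assigned to its type, add the five faces other than $\sigma$ of the unit cube spanned by $\sigma$ and that direction. This attaches $B$ discs of area five along $\partial\sigma$, and all the discs have disjoint interiors. By~\eqref{eq:gluing}, if $X$ has $k$ plaquettes then
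\[
Z_\beta(X')=\bigl(z_\beta^5f(1)\bigr)^{Bk}\,Z_{S',B}(X).
\]
Apply Proposition~\ref{prop:gap} to $(S',B)$. The complexes $X_0'$ and $X_H'$ satisfy the same two inequalities for $Z_\beta$, with $A$ replaced by $A+BN_0\log(z_\beta^5f(1))$. We conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:sampling}}]
We use the standard reduction from counting to sampling~\cite{JVV}. For a plaquette $\sigma$ of $X$, the ratio $Z_\beta(X\smallsetminus\sigma)/Z_\beta(X)$ is the Gibbs expectation of $e^{\beta S_\pi(U_\sigma)}$ on $X$. This observable takes values in a fixed interval $[1,C_\beta]$, and it extends to a bounded Lipschitz function of four matrices. An efficient sampler therefore estimates the ratio to relative error $1/(10|X|)$, with failure probability at most $1/(10|X|)$, in polynomial time.

Remove the plaquettes one at a time, and note that a complex without plaquettes has partition function $1$. This approximates $Z_\beta(X)$ within a factor $2$ with probability at least $9/10$. After amplifying the success probability, the theorems give $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$.
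\end{proof}

\section{Finite Gauge Groups}\label{sec:finite}

In this section $G$ is finite. We use two known results.

The first is due to Liu and Yin~\cite[Theorem~1.2]{LY}. Let $f$ be a positive rational-valued function on the subsets of an $N$-element set that satisfies the lattice condition
\[
f(P\cup P')f(P\cap P')\ge f(P)f(P').
\]
Suppose that $N\le M$ and that $f$ can be evaluated in time polynomial in $M$. Then $\sum_Pf(P)$ can be approximated within a factor $1+\varepsilon$, with probability at least $3/4$, in time $\exp(O(M^{1/3}\log^{4/3}M))\,\mathrm{poly}(1/\varepsilon)$.

The second is due to Alimonti and Kann~\cite{AK}. For some $\gamma'>0$, it is NP-hard to compute the size of a maximum cut of a cubic graph on $n$ vertices up to an additive error $\gamma'n$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:finite}}]
Suppose first that $G$ is abelian. For a set $P$ of faces, let $Z^1(P)$ be the group of configurations that are flat on every face in $P$. Expanding each factor $1+(y-1)\mathbf 1(U_\sigma=1)$ gives the cellular representation
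\[
Z^{\mathrm{Potts}}_y(X)=\sum_P(y-1)^{|P|}\,|Z^1(P)| .
\]
For cyclic groups of prime order, the lattice condition for these weights is proven in~\cite{HS,DS}. It is proven in~\cite{EFS} in the presence of a Higgs field, which corresponds to faces of length one. For a general abelian group, observe that
\[
Z^1(P\cup P')=Z^1(P)\cap Z^1(P')\qquad\text{and}\qquad Z^1(P\cap P')\supseteq Z^1(P)+Z^1(P').
\]
The lattice condition follows from the identity $|A\cap B|\,|A+B|=|A|\,|B|$ for subgroups. The weights can be computed in polynomial time using the Smith normal form, so the theorem of Liu and Yin gives (1).

Now suppose that $G$ is non-abelian, with center $Z(G)$. Choose $j$ so that $\kappa\coloneqq y^j-1>|G|^2$. Consider pairs of subgroups $J,J'$ that commute with each other elementwise. We claim that
\begin{equation}\label{eq:pair}
(|J|+\kappa)(|J'|+\kappa)\quad\text{is maximal exactly when }\{J,J'\}=\{G,Z(G)\}.
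\end{equation}
Indeed, if one subgroup is $G$ then the other lies in $Z(G)$. If both are proper then $|J|+|J'|\le|G|$, so the product is at most $\kappa^2+\kappa|G|+|G|^2<\kappa^2+\kappa(|G|+|Z(G)|)$.

We construct a complex with a single vertex. A \emph{bundle} is a set of loops, each of which bounds $j$ faces of length one. A loop carrying the element $g$ thus has weight $1+\kappa\mathbf 1(g=1)$. To \emph{join} two bundles is to attach $q$ faces along the commutator of each loop of the first with each loop of the second.

Let $H$ be a cubic graph on $n$ vertices. For each vertex $v$, take two joined \emph{heavy} bundles $v^+$ and $v^-$, each with $k'$ loops. For each edge $uv$, take two \emph{light} bundles with $k$ loops. Join one of them to $u^+$ and $v^-$, and the other to $u^-$ and $v^+$. The constants $k$, $k'\ge k$, and $q$ will be chosen in this order. The resulting complex $X$ has $5n$ bundles and $O(n)$ cells.

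Let $Z'$ be $Z_y^{\mathrm{Potts}}(X)$ divided by $y$ to the number of commutator faces. Let $Z_\infty$ be the part of $Z'$ that comes from configurations in which all these faces are flat. For an arbitrary configuration, let $I$ be the set of bundles involved in a violated commutator. At least $q|I|/2$ commutator faces are not flat. Setting the loops of the bundles in $I$ to the identity makes all commutator faces flat and decreases no loop weight. For a given $I$, this operation is at most $|G|^{k'|I|}$-to-one. Hence, for $q$ large,
\[
Z_\infty\le Z'\le\bigl(1+|G|^{k'}y^{-q/2}\bigr)^{5n}Z_\infty\le2^{5n}Z_\infty .
\]

Consider assignments of subgroups $J_b$ to the bundles $b$ such that joined bundles receive commuting subgroups. Let $M_*$ be the maximum over these assignments of $\prod_b(|J_b|+\kappa)^{|b|}$, where $|b|$ is the number of loops in $b$. This product is the total weight of the configurations that take values in $J_b$ on each bundle $b$. Every configuration counted by $Z_\infty$ arises in this way, from the subgroups that it generates. Therefore
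\[
M_*\le Z_\infty\le2^{5n|G|}M_* .
\]

If $k'$ is large compared with $k$, a maximizing assignment gives each pair $v^+,v^-$ the subgroups $G$ and $Z(G)$ in some order. Otherwise we could make this replacement and assign the trivial subgroup to the six adjacent light bundles. By~\eqref{eq:pair}, this would gain a factor exponential in $k'$, while losing at most $(|G|+\kappa)^{6k}$.

The order chosen at each vertex defines a cut of $H$, and every cut can occur. The best subgroup for a light bundle is $G$ if both its neighbors receive $Z(G)$, and is $Z(G)$ otherwise. The first case occurs for exactly one light bundle of each cut edge, and for no other light bundle. Combining these observations,
\[
\Bigl|\log Z^{\mathrm{Potts}}_y(X)-c_1n-k\log\frac{|G|+\kappa}{|Z(G)|+\kappa}\cdot\operatorname{maxcut}(H)\Bigr|\le5(|G|+1)n\log2 ,
\]
where $c_1$ is an explicit constant independent of $H$. The right-hand side does not depend on $k$. For $k$ large, an estimate of $\log Z_y^{\mathrm{Potts}}(X)$ with additive error at most $n$ thus determines $\operatorname{maxcut}(H)$ up to $\gamma'n$. Since $|X|=O(n)$, this proves (2).
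\end{proof}

\end{document}
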